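\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{mainthm}{Theorem A}
\newtheorem*{mainthm2}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title[Equivariant absorption by free averaging]
{Equivariant absorption for the Razak-Jacelon algebra by free averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nawata proved that all strongly outer actions of a countable discrete amenable group on simple separable nuclear monotracial C$^*$-algebras become cocycle conjugate after tensoring with the trivial action on the Razak-Jacelon algebra. He also characterized the resulting action by central sequences. We give a short proof of both theorems. Its main step is an average over F{\o}lner sets with free semicircular coefficients, which replaces Ocneanu's Rohlin theorem and equivariant property (SI).
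\end{abstract}
\maketitle

\section{Introduction}

The Razak-Jacelon algebra $\W$ of \cite{J} and \cite{Raz} is the monotracial counterpart of the Cuntz algebra $\Oc_2$. Kirchberg and Phillips \cite{KP} proved that $A\otimes\Oc_2\cong\Oc_2$ for every simple separable nuclear unital C$^*$-algebra $A$. Likewise, $A\otimes\W\cong\W$ whenever $A$ is simple, separable, nuclear and monotracial, by \cite{CE} and \cite{EGLN}. A second proof, through Kirchberg's central sequence algebra $F(\W)$, was found by Nawata \cite{Na3}.

Both absorption theorems have versions for group actions. For $\Oc_2$ these are due to Izumi \cite{I} for finite groups and to Szab\'o \cite{Sz1} for amenable groups. For $\W$, Nawata treated finite groups in \cite{Na2} and amenable groups in \cite{Na4}. Our purpose is to give a simpler proof of the two main theorems of \cite{Na4}. Throughout, $\Gamma$ is a countable discrete amenable group.

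\begin{mainthm} (Nawata; Corollary \ref{cor:A} below) \ \\
Suppose that $\alpha$ and $\beta$ are strongly outer actions of $\Gamma$ on simple separable nuclear monotracial C$^*$-algebras $A$ and $B$. Then $(A\otimes\W,\alpha\otimes\id_\W)$ and $(B\otimes\W,\beta\otimes\id_\W)$ are cocycle conjugate.
\end{mainthm}

One may take for $\alpha$ the Bernoulli shift $\mu^\Gamma$ on $\bigotimes_\Gamma M_{2^\infty}$, which is strongly outer. The second theorem describes the resulting cocycle conjugacy class.

\begin{mainthm2} (Nawata; Theorem \ref{thm:B} below) \ \\
A strongly outer action $\gamma$ of $\Gamma$ on $\W$ is cocycle conjugate to $\mu^\Gamma\otimes\id_\W$ exactly when the following three conditions hold: \\
(i) every number in $[0,1]$ is the trace of a projection in $F(\W)^\gamma$, \\
(ii) projections in $F(\W)^\gamma$ with the same non-zero trace are Murray-von Neumann equivalent in $F(\W)^\gamma$, \\
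(iii) $\W\rtimes_\gamma\Gamma$ embeds into $\W$.
\end{mainthm2}

The proof in \cite{Na4} has four parts. Comparison in fixed point algebras comes from Ocneanu's Rohlin theorem \cite{Oc} and a relative form of equivariant property (SI) \cite{MS}, \cite{Sa}, \cite{Sz2}. Condition (ii) for the model comes from a stable uniqueness theorem and a classification of normal elements. Existence uses purely large extensions, following Schafhauser \cite{Sc}. The last part adapts Szab\'o's cocycle intertwining \cite{Sz3}. We know of no other proof. The variant of Theorem B in \cite{Na5} is deduced from \cite{Na4}, and \cite{Na6} shortens the intertwining for a single automorphism. Gardella's recent classification \cite{Ga2}, which uses Ocneanu's theorem and equivariant $KK$-theory, concerns unital algebras.

We replace all four parts. First, we place a free semicircular family $\{s_{g,j}\}$, shifted by $\Gamma$, in the central sequences. For a F{\o}lner set $K$, the sum
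$$
|K|^{-1/2}\sum_{g\in K}\sum_j\gamma_g(r_j)\otimes s_{g,j}
$$
is almost invariant in norm, and its modulus is controlled by $\sum r_j^*r_j$ and $\sum r_jr_j^*$. This turns ordinary comparison into equivariant comparison in one step. Second, for the actions in question, $n$ copies of the identity map are almost equivalent to $n+1$ copies. Together with comparison, this gives both condition (ii) and the uniqueness theorem in a few lines. Third, the same average gives an invariant copy of one Razak building block, and existence follows. Fourth, we work with grading preserving maps between crossed products, so that Elliott's ordinary intertwining suffices.

The results we quote are stated in Section \ref{sec:pre}. Like \cite{Na4}, we rely on the non-equivariant theory of $\W$, on Connes' results about a single automorphism, and on standard facts about crossed products. Our one additional input is the theorem of Haagerup and Thorbj{\o}rnsen \cite{HT2} that a free semicircular family has matrix models in norm. No result of \cite{Na4} is used.

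Several ideas are borrowed. Comparing projections through sums with random coefficients goes back to \cite{HT1}, and Ozawa \cite{Oz} used semicircular families in norm ultrapowers for a related purpose. Normalized F{\o}lner sums of orthogonal translates appear in \cite{MS}, \cite{Sa} and \cite{Sz2}. Gaussian averages in tracial ultrapowers appear in \cite{OAI} and \cite{Ga1}. Proposition \ref{pro:shift} is a finite analog of the isometric shift-absorption of Gabe and Szab\'o \cite{GS}. From \cite{Na4} we keep the division into uniqueness and existence, the use of Connes' $2\times2$ matrix trick, and the way in which (iii) enters.

After the preliminaries, Section \ref{sec:free} develops the average. Section \ref{sec:adm} isolates the property shared by the actions in Theorems A and B. Sections \ref{sec:int}, \ref{sec:unique} and \ref{sec:exist} treat intertwining, uniqueness and existence, and Section \ref{sec:main} combines them.

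\section{Preliminaries}\label{sec:pre}

This section fixes notation and states what we quote. Homomorphisms preserve adjoints, tensor products are minimal, $A^\sim$ is the unitization of $A$, and $\Q$ is the universal UHF algebra. \emph{Monotracial} means having exactly one tracial state and no unbounded traces. Traces are extended to matrices without normalization, and $d_\tau(a)=\lim_n\tau(a^{1/n})$. An algebra with a given trace $\tau$ has \emph{strict comparison} if, for positive matrices $a$ and $b$ over it, $d_\tau(a)<d_\tau(b)$ implies that $a$ is a norm limit of elements $r^*br$.

\subsection{Group actions}\label{sec:actions}

The identity of $\Gamma$ is $\iota$. Actions $\alpha$ on $A$ and $\beta$ on $B$ are \emph{cocycle conjugate} if $\varphi\circ\alpha_g=\Ad(u_g)\circ\beta_g\circ\varphi$ for an isomorphism $\varphi:A\to B$ and unitaries $u_g\in M(B)$ with $u_{gh}=u_g\beta_g(u_h)$. An action $\alpha$ on a monotracial algebra $A$ is \emph{strongly outer} if $\alpha_g$ extends to an outer automorphism of $\pi_\tau(A)''$ for each $g\neq\iota$. If, in addition, $A$ is simple, separable and nuclear, then $A\rtimes_\alpha\Gamma$ is simple, separable, nuclear and monotracial; see \cite[Theorem 3.1]{K} and \cite[Proposition 2.1]{Na0}.

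For an action $\gamma$ on $\W$, put $E_\gamma:=\W\rtimes_\gamma\Gamma$, with implementing unitaries $\lambda_g$. By amenability, every homomorphism from the algebraic crossed product to a C$^*$-algebra extends to $E_\gamma$. The tracial state $\tau$ of $\W$ extends to $E_\gamma$ by $\tau(a\lambda_g)=0$ for $g\neq\iota$.

\subsection{Kirchberg's central sequence C$^*$-algebra}

Let $\omega$ be a free ultrafilter on $\mathbb{N}$, and let $B^\omega\supset B$ be the norm ultrapower of $B$. Put
$$
J:=\{x\in\W^\omega\cap\W'\mid x\W=0\},\qquad F:=F(\W)=(\W^\omega\cap\W')/J .
$$
The algebra $F$ is unital. Induced traces and actions are again written $\tau$ and $\gamma$. For $a\in\W$ and $x\in F$, the product $ax=xa\in\W^\omega$ is well defined, and $\tau(ax)=\tau(a)\tau(x)$ by uniqueness of the trace. Inner automorphisms act trivially on $F$, so $(F^\gamma,\tau)$ is a cocycle conjugacy invariant.

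The \emph{diagonal argument} means Kirchberg's $\varepsilon$-test \cite[Lemma A.1]{Kir}: countably many relations in an ultrapower have an exact solution if each finite set of them has arbitrarily good approximate solutions, with a common norm bound. It applies to $F$ too, since $x=0$ in $F$ means that $ax=0$ for all $a$ in a countable dense subset of $\W$. We also need two forms of reindexing.

\begin{lem}\label{lem:delta}
Let $Z\subset(\W^\omega)^\omega$ be a separable $\gamma$-invariant C$^*$-subalgebra. There is an equivariant trace preserving homomorphism $Z\to\W^\omega$ which sends $(x_n)_n$ to $(x_n)_n$ whenever all $x_n$ belong to $\W$.
\end{lem}
\begin{proof}
Let $Y\subset Z$ consist of the elements of this special form. Choose a countable dense invariant $*$-subalgebra $Z_0\subset Z$ over $\mathbb{Q}[i]$ with $Z_0\cap Y$ dense in $Y$. Write each $z\in Z_0$ as $((z_{n,m})_m)_n$, with $z_{n,m}$ bounded, and independent of $m$ if $z\in Y$. Enumerate the norms and traces of all rational $*$-polynomials in the elements $\gamma_g(z_{n,m})$. Choose $m(n)$ so that the first $n$ of these numbers are within $1/n$ of their limits as $m\to\omega$. Then $z\mapsto(z_{n,m(n)})_n$ extends to the required map.
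\end{proof}

\begin{lem}\label{lem:kappa}
Let $C$ be a separable unital exact C$^*$-algebra with an action of $\Gamma$ and a unital equivariant homomorphism $C\to F^\omega$. Let $N$ be $\W^\omega$ or $F$, and let $D\subset N$ be a separable invariant C$^*$-subalgebra. Then there is an equivariant homomorphism $\kappa:D\otimes C\to N$ with $\kappa(d\otimes1)=d$ for $d\in D$.
\end{lem}
\begin{proof}
Write $(c_n)_n$ for the image of $c$ in $F^\omega$. Since $\W$ is nuclear, $a\otimes c\mapsto(ac_n)_n$ defines a homomorphism $\W\otimes C\to(\W^\omega)^\omega$. Lemma \ref{lem:delta} gives an equivariant $\pi:\W\otimes C\to\W^\omega$ with $\pi(a\otimes1)=a$. Since $C$ is exact, $(d_n)_n\otimes c\mapsto(\pi(d_n\otimes c))_n$ defines a homomorphism $\W^\omega\otimes C\to(\W^\omega)^\omega$. A second use of Lemma \ref{lem:delta} settles the case $N=\W^\omega$.

If $N=F$, choose a separable invariant $D_1\subset\W^\omega\cap\W'$ mapping onto $D$, and apply the first case to $C^*(D_1,\W)$. Then $\kappa(D_1\otimes C)$ commutes with $\kappa(\W\otimes1)=\W$, and $\kappa((D_1\cap J)\otimes C)\subset J$. By exactness, $\kappa$ descends to $D\otimes C$.
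\end{proof}

When $C=\Q$, uniqueness of the trace of $\Q$ gives $\tau\circ\kappa=\tau\otimes\tau_\Q$.

\subsection{Quoted results}

No group acts in the next three theorems.

\begin{thm}\label{thm:W}
(1) The algebra $\W$ has stable rank one and strict comparison. Its non-zero hereditary subalgebras are isomorphic to $\W$, and there is a trace preserving homomorphism $\W\to\Q$. \\
(2) If $A$ is simple, separable, nuclear and monotracial, then $A\otimes\W\cong\W$. \\
(3) Every trace preserving homomorphism $\W\to\W^\omega$ has the form $a\mapsto uau^*$ for a unitary $u\in(\W^\sim)^\omega$. \\
(4) The algebra $F$ has strict comparison. If $f\in F_+$ and $0\leq t<d_\tau(f)$, then $\overline{fFf}$ contains a projection of trace $t$. Projections in $F$ with the same non-zero trace are Murray-von Neumann equivalent.
\end{thm}

For (1), see \cite{J} and the classification in \cite{Raz} and \cite{Rob}. For (2), see \cite{CE} and \cite{EGLN}, or \cite{Na3}. For (3), see \cite[Sections 3 and 4]{Na3}; it is also a consequence of \cite[Theorem 1.0.1]{Rob}. For (4), see \cite[Section 2.3 and Proposition 4.2]{Na1} and \cite[Section 3]{Na3}.

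Let $\M:=\pi_\tau(\W)''$. This is the hyperfinite II$_1$ factor, and $\M_\omega$ denotes its von Neumann algebraic central sequence algebra.

\begin{thm}\label{thm:connes}
(1) (\cite[Theorem 3.3]{KR}, \cite[Section 2.2]{Na1}) The natural homomorphism $\varrho:F\to\M_\omega$ is surjective. \\
(2) (\cite[Proposition 2.1.2]{C1}, \cite[Theorem 3.2]{C2}) An outer automorphism $\theta$ of $\M$ is properly outer on $\M_\omega$. That is, if $z\in\M_\omega$ and $z\theta(x)=xz$ for all $x\in\M_\omega$, then $z=0$.
\end{thm}

Realize $\Oc_\infty$ as the universal C$^*$-algebra of isometries $\ell_{g,j}$ ($g\in\Gamma$, $j\in\mathbb{N}$) with orthogonal ranges. The elements $s_{g,j}:=\ell_{g,j}+\ell_{g,j}^*$ form a free semicircular family. Let $\Sc\subset\Oc_\infty$ be the unital C$^*$-algebra they generate. It is exact because $\Oc_\infty$ is nuclear. By \cite[Theorem A]{HT2}, the norm of a polynomial in independent GUE matrices converges almost surely to the norm of the same polynomial in a free semicircular family. We use only the following consequence.

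\begin{thm}\label{thm:HT} (Haagerup-Thorbj{\o}rnsen)
There is a unital homomorphism $\Sc\to\Q^\omega$.
\end{thm}

\subsection{Graded homomorphisms and partial cocycles}

Let $\alpha$ and $\gamma$ be actions on $\W$. A homomorphism $\Phi:E_\alpha\to M_k(E_\gamma^\omega)$ is \emph{graded} if $\Phi(\W\lambda_g)\subset M_k(\W^\omega)\lambda_g$ for all $g$. We write $n\Phi$ for the direct sum of $n$ copies of $\Phi$, and $\id$ for the inclusion $E_\gamma\subset E_\gamma^\omega$. For graded $\Phi$, $\Psi$ and a finite set $G\subset E_\alpha$, put
$$
d_G(\Phi,\Psi):=\inf_v\max_{c\in G}\max\{\|v\Phi(c)v^*-\Psi(c)\|,\ \|v^*\Psi(c)v-\Phi(c)\|\},
$$
where $v$ ranges over the contractive rectangular matrices over $\W^\omega$ of the appropriate size. This is a pseudometric, and
$$
d_G(\Phi\oplus\Phi',\Psi\oplus\Psi')\leq\max\{d_G(\Phi,\Psi),d_G(\Phi',\Psi')\}.
$$
The next argument is standard; compare \cite[Section 3]{G}.

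\begin{lem}\label{lem:exact}
Let $\Phi,\Psi:E_\alpha\to E_\gamma^\omega$ be graded, with $d_G(\Phi,\Psi)=0$ for all $G$. Then $\Psi=\Ad(u)\circ\Phi$ for a unitary $u\in(\W^\sim)^\omega$.
\end{lem}
\begin{proof}
The diagonal argument gives a contraction $v\in\W^\omega$ with $v\Phi(c)v^*=\Psi(c)$ and $v^*\Psi(c)v=\Phi(c)$ for all $c$. Then $v^*\Psi(c)^*(1-vv^*)\Psi(c)v=0$. Hence $\Psi(c)v=vv^*\Psi(c)v=v\Phi(c)$, and so $v^*v\Phi(c)=\Phi(c)$. Since $\W$ has stable rank one, $v$ is represented by invertible elements of $\W^\sim$. Thus $v=u|v|$ for a unitary $u$, and $u\Phi(c)u^*=v\Phi(c)v^*=\Psi(c)$.
\end{proof}

A \emph{partial cocycle} is a map $x:\Gamma\to M_k(F)$, for some $k$, such that
$$
x_{gh}=x_g\gamma_g(x_h),\qquad x_g^*=\gamma_g(x_{g^{-1}}).
$$
These relations say precisely that
$$
\Phi_x(a\lambda_g):=ax_g\lambda_g
$$
defines a graded homomorphism $E_\gamma\to M_k(E_\gamma^\omega)$. The element $x_\iota$ is a projection, and we put $\tau(x):=\tau(x_\iota)$. A projection in $F^\gamma$ is regarded as a constant partial cocycle; thus $\Phi_1=\id$. Write $x\sim y$ if there is a matrix $s$ over $F$ with $s^*s=x_\iota$ and $y_g=sx_g\gamma_g(s^*)$ for all $g$. Lifting $s$ to a contraction shows that $d_G(\Phi_x,\Phi_y)=0$ in this case.

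A partial cocycle $w$ defines an action $\gamma^w_g:=\Ad(w_g)\circ\gamma_g$ on the corner $F_w:=w_\iota M_k(F)w_\iota$. If $p\in F_w$ is a $\gamma^w$-invariant projection, then $pw:=(pw_g)_g$ is a partial cocycle. For two such projections, $(p+q)w\sim pw\oplus qw$ if $pq=0$, and $pw\sim qw$ if $p$ and $q$ are equivalent through a $\gamma^w$-invariant partial isometry.

\section{Free averaging and fixed point subalgebras}\label{sec:free}

In this section $\gamma$ is a strongly outer action on $\W$ such that $F^\gamma$ contains a unital copy of $\Q$. We start with a relative Dixmier property in the sense of Popa \cite{Po}.

\begin{lem}\label{lem:dixmier}
For $y\in F$ and $g\neq\iota$, the norm closed convex hull of the elements $u^*y\gamma_g(u)$, with $u\in F$ unitary, contains $0$.
\end{lem}
\begin{proof}
Let $\|y\|\leq1$, $\varepsilon>0$ and $n\geq2$. Consider the $\|\cdot\|_2$-closed convex hull of the elements $U^*\varrho(y)\gamma_g(U)$, with $U\in\M_\omega$ unitary. Its unique element $z$ of least $2$-norm satisfies $z\gamma_g(U)=Uz$ for all $U$, so $z=0$ by Theorem \ref{thm:connes}. Unitaries of $\M_\omega$ are exponentials and therefore lift to unitaries of $F$. After replacing $y$ by a convex combination as in the statement, we may assume that $\tau(yy^*)<\varepsilon^2/n$.

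Now $d_\tau((\varepsilon^2-yy^*)_+)>1-1/n$. Theorem \ref{thm:W}(4) gives a projection $p\in F$ with $\tau(p)=1-1/n$ and $\|py\|\leq\varepsilon$. Take orthogonal projections $e_1,\dots,e_n\in\Q\subset F$ of trace $1/n$. By the same theorem, $1-p$ is equivalent to $e_j$ and $p$ is equivalent to $1-e_j$. So there are unitaries $u_j$ with $u_j^*(1-p)=e_ju_j^*$, and
$$
\Big\|\frac1n\sum_ju_j^*y\gamma_g(u_j)\Big\|\leq\varepsilon+\frac1n\Big\|\sum_je_ju_j^*y\gamma_g(u_j)\Big\|\leq\varepsilon+\frac1{\sqrt n}. \qedhere
$$
\end{proof}

Let $\sigma$ be the action $\sigma_h(\ell_{g,j})=\ell_{hg,j}$ on $\Oc_\infty$. It leaves $\Sc$ invariant.

\begin{pro}\label{pro:shift}
There is a unital equivariant homomorphism $(\Sc,\sigma)\to(F^\omega,\gamma)$.
\end{pro}
\begin{proof}
For a finitely supported probability measure $\nu$ on the unitary group of $F$, put $T_{\nu,g}(y):=\sum_u\nu(u)u^*y\gamma_g(u)$. These maps are contractive, and $T_{\nu*\nu',g}=T_{\nu',g}\circ T_{\nu,g}$. Applying Lemma \ref{lem:dixmier} to one $g$ at a time, we can make $\|T_{\nu,g}(1)\|$ arbitrarily small for finitely many given $g\neq\iota$. After convolving $\nu$ on the right with its reflection, we also have $\nu(u)=\nu(u^*)$. List the elements $\nu(u)^{1/2}\mathrm{Re}\,u$ and $\nu(u)^{1/2}\mathrm{Im}\,u$ as $b_1,b_2,\dots$. Then, for every $g$,
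$$
\sum_kb_k\gamma_g(b_k)=\sum_u\nu(u)\frac{u^*\gamma_g(u)+u\gamma_g(u^*)}{2}=T_{\nu,g}(1).
$$
We thus obtain finite families $(b_{n,k})_k$ of self-adjoint elements of $F$ with
$$
\sum_kb_{n,k}^2=1,\qquad\lim_{n\to\infty}\Big\|\sum_kb_{n,k}\gamma_g(b_{n,k})\Big\|=0\quad(g\neq\iota).
$$

Let $D\subset F$ be a separable invariant C$^*$-subalgebra containing them. Relabel the generators of $\Oc_\infty$ as $m_{k,j}$ with $k,j\in\mathbb{N}$, and put
$$
L_{g,j}:=\Big(\sum_k\gamma_g(b_{n,k})\otimes m_{k,j}\Big)_n\in(D\otimes\Oc_\infty)^\omega .
$$
Then $L_{g,i}^*L_{h,j}=\delta_{g,h}\delta_{i,j}1$ and $(\gamma_h\otimes\id)(L_{g,j})=L_{hg,j}$. So $\ell_{g,j}\mapsto L_{g,j}$ defines a unital homomorphism which intertwines $\sigma$ with $\gamma\otimes\id$. It maps $\Sc$ into $(D\otimes\Sc)^\omega$ because the $b_{n,k}$ are self-adjoint.

By Theorem \ref{thm:HT} and the inclusion $\Q\subset F^\gamma$, Lemma \ref{lem:kappa} applies to $\Sc$ with the \emph{trivial} action. It gives a unital equivariant homomorphism $(D\otimes\Sc,\gamma\otimes\id)\to(F,\gamma)$. Composing with its ultrapower finishes the proof.
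\end{proof}

The next theorem is used for both uniqueness and existence.

\begin{thm}\label{thm:average}
Let $(N,\beta)$ be $(\W^\omega,\gamma)$, or $(F_w,\gamma^w)$ for a partial cocycle $w$. For positive contractions $e,f\in N^\beta$, let $t_0$ be the infimum of $\|\sum_jr_jr_j^*\|^{1/2}$ over all finite families $(r_j)_j$ in $N$ with
$$
\sum_jr_j^*r_j=e,\qquad fr_j=r_j .
$$
Suppose that $t_0=0$, or that $e$ is a projection and $t_0<1$. Then there is $s\in N^\beta$ with $s^*s=e$ and $fs=s$.
\end{thm}
\begin{proof}
Take such a family with $t:=\|\sum_jr_jr_j^*\|^{1/2}<1$, and a separable $\beta$-invariant C$^*$-subalgebra $D\subset N$ containing $f$ and the $r_j$. Proposition \ref{pro:shift} and Lemma \ref{lem:kappa} give an equivariant homomorphism
$$
\kappa:(D\otimes\Sc,\beta\otimes\sigma)\to(N,\beta),\qquad\kappa(d\otimes1)=d .
$$
(When $N=F_w$, apply the lemma to a subalgebra of $F$ containing the entries of all $w_g$ and of all elements of $D$, and pass to matrices.)

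For a finite set $K\subset\Gamma$, define elements of $D\otimes\Oc_\infty$ by
$$
X_K:=\sum_{g\in K}\sum_j\beta_g(r_j)\otimes\ell_{g,j},\qquad Y_K:=\sum_{g\in K}\sum_j\beta_g(r_j)\otimes\ell_{g,j}^* .
$$
The Cuntz relations give
\begin{equation}\label{eq:XY}
X_K^*X_K=|K|\,e\otimes1,\qquad\|Y_KY_K^*\|\leq|K|\,t^2 .
\end{equation}
Let $(K_n)_n$ be a F{\o}lner sequence, and put $S_n:=|K_n|^{-1/2}(X_{K_n}+Y_{K_n})$. Then $S_n\in D\otimes\Sc$, $(f\otimes1)S_n=S_n$ and $\|S_n\|\leq2$. Applying \eqref{eq:XY} to $K_n$, $hK_n\setminus K_n$ and $K_n\setminus hK_n$, we get
$$
\|S_n^*S_n-e\otimes1\|\leq3t,\qquad
\|(\beta_h\otimes\sigma_h)(S_n)-S_n\|\leq4\Big(\frac{|hK_n\setminus K_n|}{|K_n|}\Big)^{1/2}\to0 .
$$
If $t_0=0$, then $t$ can be arbitrarily small, and the diagonal argument applied to the elements $\kappa(S_n)$ gives $s$.

If $e$ is a projection, then $S_n=S_n(e\otimes1)$, and \eqref{eq:XY} gives $S_n^*S_n\geq(1-t)^2e\otimes1$. Put $V_n:=S_n(S_n^*S_n)^{-1/2}$, with the inverse taken in the corner of $e\otimes1$. Then $V_n^*V_n=e\otimes1$ and $(f\otimes1)V_n=V_n$. Since the lower bound is independent of $n$, the sequence $(V_n)_n$ is still asymptotically invariant. Apply the diagonal argument to $\kappa(V_n)$.
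\end{proof}

\begin{cor}\label{cor:comparison}
If $x$ and $y$ are partial cocycles with $\tau(x)<\tau(y)$, then $y\sim x\oplus z$ for some partial cocycle $z$.
\end{cor}
\begin{proof}
Put $w:=x\oplus y$. The projections $p:=x_\iota\oplus0$ and $q:=0\oplus y_\iota$ in $F_w$ are $\gamma^w$-invariant. Choose $n$ with $(n+1)\tau(p)<n\tau(q)$. Strict comparison in $F$ gives an $n\times(n+1)$ matrix $v=(v_{ij})$ over $qF_wp$ with $v^*v=1_{n+1}\otimes p$ and $vv^*\leq1_n\otimes q$. The elements $r_{ij}:=(n+1)^{-1/2}v_{ij}$ satisfy
$$
\sum_{i,j}r_{ij}^*r_{ij}=p,\qquad\sum_{i,j}r_{ij}r_{ij}^*\leq\frac{n}{n+1}\,q .
$$
Theorem \ref{thm:average} gives a $\gamma^w$-invariant $s$ with $s^*s=p$ and $ss^*\leq q$. Take $z:=(q-ss^*)w$.
\end{proof}

\section{Properties of the actions}\label{sec:adm}

We now single out what the proof needs from an action. Unlike (ii), it passes directly from $\W$ to $A\otimes\W$.

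\begin{Def}
An action $\gamma$ on $\W$ is \emph{admissible} if \\
(a) $F^\gamma$ contains a unital copy of $\Q$, and \\
(b) $\lim_{n\to\infty}d_G(n\,\id,(n+1)\,\id)=0$ for every finite set $G\subset E_\gamma$.
\end{Def}

\begin{pro}\label{pro:adm}
An action $\gamma$ satisfying (i) and (ii) of Theorem B is admissible.
\end{pro}
\begin{proof}
(a) Let $e=[(e_n)_n]$ and $p=[(p_m)_m]$ be projections in $F^\gamma$. For fixed $n$, we have $[e_n,p_m]\to0$ and $\tau(e_np_m)\to\tau(e_n)\tau(p)$ as $m\to\omega$. So for a suitable choice of $m(n)$, the sequence $(e_np_{m(n)})_n$ represents a subprojection of $e$ in $F^\gamma$ of trace $\tau(e)\tau(p)$. By (i) and (ii), each projection of non-zero trace in $F^\gamma$ is therefore a sum of $k$ equivalent orthogonal projections, for every $k$. Inductively we get compatible unital embeddings of the algebras $M_{k!}$, and hence one of $\Q$.

(b) Let $p_n\in\Q\subset F^\gamma$ be a projection of trace $n/(n+1)$. Since $1_{n+1}\otimes p_n$ is equivalent to $1_n$ over $\Q$, we have
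$$
d_G(n\,\id,(n+1)\,\id)\leq d_G(\Phi_{p_n},\id).
$$
Suppose that the right side exceeds some $\varepsilon>0$ along a subsequence $(n_i)_i$. Represent $p_{n_i}$ by a sequence of positive contractions. For $\omega$-almost every term $q_i$ of that sequence, no contraction $v\in\W$ satisfies
$$
\|vq_icv^*-c\|\leq\varepsilon\quad\text{and}\quad\|v^*cv-q_ic\|\leq\varepsilon\qquad\text{for all }c\in G .
$$
We can choose such a term for each $i$ so that $(q_i)_i$ represents a projection $q\in F^\gamma$ of trace one. Then $d_G(\Phi_q,\id)\geq\varepsilon$. But $q\sim1$ by (ii), a contradiction.
\end{proof}

In the next statement we identify $A\otimes\W$ with $\W$ by Theorem \ref{thm:W}(2).

\begin{pro}\label{pro:model}
Let $\alpha$ be a strongly outer action on a simple separable nuclear monotracial C$^*$-algebra $A$. Then $\gamma:=\alpha\otimes\id_\W$ is strongly outer and admissible, and $E_\gamma\cong\W$.
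\end{pro}
\begin{proof}
An outer automorphism of a factor stays outer after tensoring with the identity of another factor, so $\gamma$ is strongly outer. By Section \ref{sec:actions} and Theorem \ref{thm:W}(2), we have $E_\gamma=(A\rtimes_\alpha\Gamma)\otimes\W\cong\W$.

By Theorem \ref{thm:W}(4) and Proposition \ref{pro:adm}, the action of the trivial group on $\W$ is admissible. Let $(h_k)_k$ be an approximate unit of $A$; it is also one for $A\rtimes_\alpha\Gamma$. The map $[(x_k)_k]\mapsto[(h_k\otimes x_k)_k]$ is a unital homomorphism $F(\W)\to F(A\otimes\W)^\gamma$, which gives (a). If a matrix $v$ almost implements the equivalence of $n\,\id_\W$ and $(n+1)\,\id_\W$ at $b\in\W$, then $h_k\otimes v$ does the same at $c\otimes b$, for any given $c\in A\rtimes_\alpha\Gamma$ and large $k$. Linearity and density give (b).
\end{proof}

\section{Approximate intertwining argument}\label{sec:int}

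A grading preserving isomorphism of crossed products gives a cocycle conjugacy. We can therefore use Elliott's intertwining in its usual form (see \cite[Section 2.3]{Ror}), with no estimates on cocycles.

\begin{pro}\label{pro:int}
Let $\alpha$ and $\beta$ be actions on $\W$. Suppose that there are trace preserving graded homomorphisms $E_\alpha\to E_\beta^\omega$ and $E_\beta\to E_\alpha^\omega$. Suppose also that, for $\gamma=\alpha$ and $\gamma=\beta$, every trace preserving graded homomorphism $E_\gamma\to E_\gamma^\omega$ is implemented by a unitary in $(\W^\sim)^\omega$. Then $\alpha$ and $\beta$ are cocycle conjugate.
\end{pro}
\begin{proof}
A \emph{test} consists of a finite set $G\subset\bigcup_g\W\lambda_g$ and a number $\delta>0$. A completely positive contraction $\varphi$ between two of our crossed products \emph{passes} it if
$$
\|\varphi(cd)-\varphi(c)\varphi(d)\|<\delta,\quad|\tau(\varphi(c))-\tau(c)|<\delta,\quad\mathrm{dist}(\varphi(c),\W\lambda_g)<\delta
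$$
for all $g\in\Gamma$, $c\in G\cap\W\lambda_g$ and $d\in G$. This is unaffected by composing $\varphi$ with $\Ad(u)$ on the left, for a unitary $u\in\W^\sim$. We have three facts.

(1) Every test is passed by some map in the relevant direction between $E_\alpha$ and $E_\beta$. Indeed, the crossed products are nuclear, so the given homomorphisms lift to sequences of completely positive contractions by the Choi-Effros theorem.

(2) If $\varphi$ passes a test, then $\psi\circ\varphi$ passes it too, provided that $\psi$ passes a suitable test. This holds because $\psi$ is contractive and the inequalities are strict.

(3) For a finite set $X\subset E_\gamma$ and $\varepsilon>0$, there is a test $T(X,\varepsilon)$ such that every map $E_\gamma\to E_\gamma$ passing it is within $\varepsilon$ on $X$ of $\Ad(u)$ for some unitary $u\in\W^\sim$. Otherwise a sequence of counterexamples would define a homomorphism $E_\gamma\to E_\gamma^\omega$ contradicting the second hypothesis.

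We choose $X_1,\varphi_1,Y_1,\psi_1,X_2,\varphi_2,\dots$ in this order. Here $X_n\subset E_\alpha$ and $Y_n\subset E_\beta$ are increasing finite sets with dense unions, $Y_n\supset\varphi_n(X_n)$ and $X_{n+1}\supset\psi_n(Y_n)$. By (1), we take $\varphi_n:E_\alpha\to E_\beta$ passing $T(X_n,2^{-n})$ and $\psi_n:E_\beta\to E_\alpha$ passing $T(Y_n,2^{-n})$. We enlarge these tests so that their sets increase to a dense subset of each $\W\lambda_g$ and their tolerances tend to $0$. By (2), we can also require each new map, composed with the preceding one, to pass the test of the preceding one. Using (3) to correct the new map by a unitary, we obtain
$$
\|\psi_n\varphi_n(c)-c\|<2^{-n}\quad(c\in X_n),\qquad\|\varphi_{n+1}\psi_n(d)-d\|<2^{-n}\quad(d\in Y_n).
$$
It follows that $\|\varphi_{n+1}(c)-\varphi_n(c)\|<2^{1-n}$ for $c\in X_n$, and similarly for $\psi_n$. The pointwise limits $\varphi$ and $\psi$ are mutually inverse homomorphisms, and both preserve each $\W\lambda_g$.

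In particular, $\varphi$ restricts to an automorphism of $\W$. Extend $\varphi$ to the multiplier algebras and put $u_g:=\varphi(\lambda_g)\lambda_g^*$. From $\varphi(\W\lambda_g)=\W\lambda_g$ we get $\W u_g=\W=u_g\W$, so $u_g$ is a unitary multiplier of $\W$. Applying $\varphi$ to $\lambda_{gh}=\lambda_g\lambda_h$ and to $\alpha_g(a)=\lambda_ga\lambda_g^*$ gives $u_{gh}=u_g\beta_g(u_h)$ and $\varphi(\alpha_g(a))=u_g\beta_g(\varphi(a))u_g^*$.
\end{proof}

\section{Uniqueness theorem}\label{sec:unique}

In this section $\gamma$ is strongly outer and admissible. By comparison, two partial cocycles of equal trace differ only by small summands. Condition (b) absorbs these summands.

\begin{thm}\label{thm:unique}
If $x$ and $y$ are partial cocycles with $\tau(x)=\tau(y)>0$, then $d_G(\Phi_x,\Phi_y)=0$ for every finite set $G\subset E_\gamma$.
\end{thm}
\begin{proof}
Given $\varepsilon>0$, choose $n$ with $d_G(n\,\id,(n+1)\,\id)<\varepsilon$. Passing to a term of a representing sequence, we find a matrix $v$ over $\W$ which witnesses this inequality. Applying $\Phi_z$ entrywise shows that $d_G(n\Phi_z,(n+1)\Phi_z)<\varepsilon$ for \emph{every} partial cocycle $z$. If $n\tau(z)<\tau(w)$, then $w$ contains $n$ copies of $z$ as a direct summand by Corollary \ref{cor:comparison}. Hence
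\begin{equation}\label{eq:absorb}
n\tau(z)<\tau(w)\quad\Longrightarrow\quad d_G(\Phi_w,\Phi_{w\oplus z})<\varepsilon .
\end{equation}

Apply Lemma \ref{lem:kappa} with $C=\Q$ to an algebra containing the entries of all $x_g$. Take a projection $e\in\Q$ of trace $1/(n+2)$, and put
$$
w_g:=\kappa(x_g\otimes(1-e)),\qquad z_g:=\kappa(x_g\otimes e).
$$
These are partial cocycles with $x\sim w\oplus z$ and $n\tau(z)<\tau(w)<\tau(y)$. Corollary \ref{cor:comparison} gives $y\sim w\oplus z'$, and necessarily $\tau(z')=\tau(z)$. By \eqref{eq:absorb}, both $\Phi_x$ and $\Phi_y$ are within $\varepsilon$ of $\Phi_w$.
\end{proof}

\begin{cor}\label{cor:ii}
The action $\gamma$ satisfies (i) and (ii) of Theorem B.
\end{cor}
\begin{proof}
Condition (i) follows from (a) and the diagonal argument. Let $p,q\in F^\gamma$ be projections with $\tau(p)=\tau(q)>0$. Theorem \ref{thm:unique} and Lemma \ref{lem:exact} give a unitary $u\in(\W^\sim)^\omega$ with $u\Phi_p(c)=\Phi_q(c)u$ for all $c\in E_\gamma$. Let $\tilde p,\tilde q\in\W^\omega\cap\W'$ be positive lifts. Then $\tilde pc=c\tilde p=\Phi_p(c)=\tilde p\,\Phi_p(c)$, and likewise for $q$. The element $s:=\tilde qu\tilde p$ therefore satisfies
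$$
sc=\Phi_q(c)u=u\Phi_p(c)=cs\qquad(c\in E_\gamma).
$$
Taking $c=a$ and $c=a\lambda_g$ shows that $s$ defines an element of $F^\gamma$. Finally, $s^*sa=pa$ and $ass^*=aq$ for $a\in\W$, which proves (ii).
\end{proof}

\begin{cor}\label{cor:inner}
Every trace preserving graded homomorphism $\Phi:E_\gamma\to E_\gamma^\omega$ is implemented by a unitary in $(\W^\sim)^\omega$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:W}(3), we may assume that $\Phi(a)=a$ for $a\in\W$. Let $(h_n)_n$ be an approximate unit of $\W$, fix $g$, and put $y_n:=\Phi(h_n\lambda_g)\lambda_g^*\in\W^\omega$. For $a\in\W$, both $ay_n$ and $y_na$ converge to $\Phi(a\lambda_g)\lambda_g^*$. The diagonal argument gives $x_g\in F$ with $\Phi(a\lambda_g)=ax_g\lambda_g$ for all $a$. Since $\Phi$ is a homomorphism, $x$ is a partial cocycle, and $x_\iota=1$. Apply Theorem \ref{thm:unique} to $x$ and $1$, and then Lemma \ref{lem:exact}.
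\end{proof}

\section{Existence theorem}\label{sec:exist}

Let $\gamma$ again be strongly outer and admissible. We map $\W$ into $(\W^\omega)^\gamma$ by way of the smallest Razak building block
$$
R:=\{f\in C([0,1],M_2)\mid f(0)=\diag(c,0),\ f(1)=\diag(c,c)\text{ for some }c\in\mathbb{C}\}.
$$
Let $\chi$ be the character $f\mapsto c$. Put $h_0(t):=\diag(1,t)$ and $s_0(t):=(t-t^2)^{1/2}e_{12}$. The elements $s_0h_0^k$ span a dense subspace of $C_0(0,1)e_{12}$. So $h_0$ and $s_0$ generate $R$, and $s_0$ generates the ideal $\ker\chi$. The relations in the next proof are a simple case of the presentations of Razak blocks by Jacelon and Winter \cite{JW}.

\begin{lem}\label{lem:block}
There is a homomorphism $\pi:R\to(\W^\omega)^\gamma$ with $\tau\circ\pi=\chi$.
\end{lem}
\begin{proof}
Averaging over F{\o}lner sets gives an asymptotically invariant approximate unit $(h_n)_n$ of $\W$. It defines a positive contraction $h\in(\W^\omega)^\gamma$ with $ha=a$ for $a\in\W$ and $\tau(h)=\tau(h^2)=1$. Put $e_n:=h_n-h_n^2$ and $e:=h-h^2$.

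Given $m$, choose non-zero orthogonal $c_1,\dots,c_m\in\W_+$ and elements $a_j\in\W$ with $a_jc_j=c_j$. For each $\delta>0$, we have $d_\tau((e_n-\delta)_+)\leq\tau(e_n)/\delta<d_\tau(c_j)$ for large $n$. Strict comparison in $\W$ and the diagonal argument give $r_j\in\W^\omega$, represented by a sequence in $\overline{c_j\W}$, with $r_j^*r_j=e/m$. Then $hr_j=ha_jr_j=r_j$, and $\|\sum_jr_jr_j^*\|\leq1/m$ by orthogonality. Theorem \ref{thm:average} now gives $s\in(\W^\omega)^\gamma$ with
$$
s^*s=h-h^2,\qquad hs=s .
$$

Represent $C^*(h,s)$ faithfully on a Hilbert space, and let $s=v|s|$ be the polar decomposition. Then $v^*v=1_{(0,1)}(h)$ and $vv^*\leq1_{\{1\}}(h)$. Hence
$$
\pi(f):=vf_{11}(h)v^*+vf_{12}(h)+f_{21}(h)v^*+f_{22}(h)v^*v+\chi(f)(1_{\{1\}}(h)-vv^*)
$$
is a representation of $R$ with $\pi(h_0)=h$ and $\pi(s_0)=s$. Its range is $C^*(h,s)$. Since $\tau(s^*s)=0$ and $\tau(h)=1$, we have $\tau\circ\pi=\chi$.
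\end{proof}

\begin{lem}\label{lem:path}
There is a homomorphism $\rho:\W\to(R\otimes\Q)^\omega$ with $(\chi\otimes\tau_\Q)_\omega\circ\rho=\tau$.
\end{lem}
\begin{proof}
Fix a finite set $G\subset\W$ and $\varepsilon>0$. Let $p_n\in\Q$ be projections with $\tau_\Q(p_n)\to1$. The maps $a\mapsto(a\otimes p_n)_n$ and $a\mapsto a\otimes1$ into $(\W\otimes\Q)^\omega\cong\W^\omega$ preserve the trace, so they are unitarily equivalent by Theorem \ref{thm:W}(3). Hence there is $\eta>0$ such that $a\mapsto a\otimes p$ and $a\mapsto a\otimes1$ are unitarily equivalent up to $\varepsilon$ on $G$, for every projection $p\in\Q$ with $\tau_\Q(p)>1-\eta$.

Let $j:\W\to\Q$ preserve the trace. Choose projections
$$
\diag(1,0)=q_0\leq q_1\leq\dots\leq q_m=\diag(1,1)
$$
in $M_2(\Q)$ with $\tau_\Q(q_i)>(1-\eta)\tau_\Q(q_{i+1})$. Each corner $q_iM_2(\Q)q_i$ is isomorphic to $\Q$. So consecutive maps $a\mapsto q_i\otimes j(a)$ into $M_2(\Q\otimes\Q)$ are unitarily equivalent up to $\varepsilon$ on $G$. The unitary group of this algebra is connected. We may thus join consecutive maps by a path of unitary conjugates followed by a line segment.

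The result is a path of completely positive contractions, each within $\varepsilon$ on $G$ of a homomorphism. In view of its endpoints, it is a map $\rho_{G,\varepsilon}:\W\to R\otimes\Q\otimes\Q$ with $(\chi\otimes\id)(\rho_{G,\varepsilon}(a))=1\otimes j(a)$. Identify $\Q\otimes\Q$ with $\Q$, let $G$ increase to a dense set, and let $\varepsilon$ tend to $0$.
\end{proof}

\begin{thm}\label{thm:exist}
If $\alpha$ is an action on $\W$ such that $E_\alpha$ embeds into $\W$, then there is a trace preserving graded homomorphism $E_\alpha\to E_\gamma^\omega$.
\end{thm}
\begin{proof}
Lemmas \ref{lem:block} and \ref{lem:kappa} give a homomorphism $R\otimes\Q\to(\W^\omega)^\gamma$ which pulls $\tau$ back to $\chi\otimes\tau_\Q$. Compose its ultrapower with $\rho$ and apply Lemma \ref{lem:delta}. This yields a trace preserving homomorphism $\W\to(\W^\omega)^\gamma$.

The hereditary subalgebra of $\W$ generated by the image of $E_\alpha$ is isomorphic to $\W$. So we may assume that the embedding of $E_\alpha$ is nondegenerate. Its restriction to $\W\subset E_\alpha$ is then nondegenerate too, and hence preserves the unique tracial state. By composition we obtain $\theta:E_\alpha\to(\W^\omega)^\gamma$ with $\tau(\theta(a))=\tau(a)$ for $a\in\W$. The range of $\theta$ commutes with the implementing unitaries of $E_\gamma$. Therefore $a\lambda_g\mapsto\theta(a\lambda_g)\lambda_g$ defines a homomorphism, and it is graded and trace preserving.
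\end{proof}

\section{Characterization and cocycle conjugacy}\label{sec:main}

It remains to combine the last four sections. The equivalence of (1) and (2) below is Theorem B.

\begin{thm}\label{thm:B}
For a strongly outer action $\gamma$ of $\Gamma$ on $\W$, the following are equivalent: \\
(1) $\gamma$ is cocycle conjugate to $\mu^\Gamma\otimes\id_\W$, \\
(2) $\gamma$ satisfies (i), (ii) and (iii), \\
(3) $\gamma$ is admissible and satisfies (iii).
\end{thm}
\begin{proof}
By Proposition \ref{pro:model}, the action $\mu^\Gamma\otimes\id_\W$ is strongly outer and satisfies (3). By Corollary \ref{cor:ii}, it satisfies (2). Since (2) is invariant under cocycle conjugacy, (1) implies (2). Proposition \ref{pro:adm} shows that (2) implies (3).

Assume (3). Theorem \ref{thm:exist} and Corollary \ref{cor:inner} then verify the hypotheses of Proposition \ref{pro:int} for $\gamma$ and $\mu^\Gamma\otimes\id_\W$. This gives (1).
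\end{proof}

\begin{cor}\label{cor:A}
If $\alpha$ and $\beta$ are strongly outer actions of $\Gamma$ on simple separable nuclear monotracial C$^*$-algebras, then $\alpha\otimes\id_\W$ and $\beta\otimes\id_\W$ are cocycle conjugate.
\end{cor}
\begin{proof}
By Proposition \ref{pro:model}, both actions are strongly outer and satisfy condition (3) of Theorem \ref{thm:B}. So both are cocycle conjugate to $\mu^\Gamma\otimes\id_\W$.
\end{proof}

\end{document}
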